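\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\can}{\mathrm{can}}

\title{A Sard Theorem for Symplectic Leaves and\\ Gromov Compactness on Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every embedded symplectic leaf of a smooth unimodular Poisson manifold is closed. No Casimir functions are needed, and the corank and the singularities are arbitrary. The main consequence is that on every closed Poisson manifold, unimodular or not, Gromov compactness holds in almost every locally embedded leaf. For four-dimensional leaves we deduce a global version of Weinstein's splitting theorem and a tightness theorem for contact hypersurfaces.
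\end{abstract}

\tableofcontents

\section{Introduction}

Weinstein's splitting theorem \cite{W83} writes a Poisson manifold locally as the product of a symplectic ball and a transverse Poisson structure. Dazord, Lichnerowicz and Marle extended it to Jacobi manifolds \cite{DLM}. It has since grown into a theory of normal forms around transversals, for Poisson and Dirac structures in \cite{FM,BLM} and for Dirac--Jacobi bundles in the work of Schnitzer \cite{Sch}.

These theorems control a leaf near each of its points. They do not describe its ends, where it runs into the locus of smaller rank. Even in a closed Poisson manifold a leaf can have a conical end of finite volume, through which holomorphic curves of bounded area escape. Gromov's theory \cite{Gr} has been used in the leaves when there are no singularities, see e.g.\ \cite{GNT}, and when they have a fixed normal form, as for log-symplectic manifolds \cite{Al}. General Poisson singularities have no such normal form.

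We show that none is needed if one discards a null set of leaves. Our first result, Theorem~\ref{thm:sard}, says:
\begin{quote}
\emph{Almost every embedded leaf of a unimodular Poisson manifold is closed.}
\end{quote}
If the leaves are cut out by Casimir functions, this follows from Sard's theorem. If they are the orbits of a divergence-free vector field times a circle, it is a form of Poincar\'e recurrence. For the duals of unimodular algebraic Lie algebras, closedness of the generic orbits is due to Charbonnel \cite{Ch}.

Call a leaf \emph{locally embedded} if its connected pieces in sufficiently small open sets are embedded. This is a condition on the transverse structures alone, and the leaf itself may be dense. Our main result, Theorem~\ref{thm:main}, does not assume unimodularity:
\begin{quote}
\emph{Almost every locally embedded leaf of a closed Poisson manifold carries tame almost complex structures for which holomorphic curves of bounded area through a compact set stay in a compact set.}
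\end{quote}
The exceptional leaves do occur (Example~\ref{ex:cone}). We do not know whether local embeddedness can be dropped. It is automatic, for instance, for leaves of codimension one in unimodular Poisson manifolds.

The modular vector field links the two results. By the first theorem, it has a proper Hamiltonian on almost every embedded leaf. Being a smooth vector field on a closed manifold, it has no short periodic orbits, and this makes the level sets of its Hamiltonian expensive for a holomorphic curve to cross.

We borrow several ideas. Polynomial approximation in estimates of Sard type is due to Yomdin \cite{Yo}. A degenerating transverse volume is used, for analytic foliations satisfying a splittability condition, by Belotto da Silva, Parusi\'nski and Rifford \cite{BPR}. That curves crossing many energy levels force periodic orbits goes back to Hofer and Viterbo \cite{HV}, and we use an elementary version of the adiabatic neck stretching of Fish and Hofer \cite{FH}. Confinement by a divergent series of barriers appears in the work of Groman \cite{Gro}.

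Section~\ref{sec:pre} fixes notation and treats the modular vector field. The Sard theorem is proved in Section~\ref{sec:sard}, together with a version for contact leaves of Jacobi manifolds. In Section~\ref{sec:gromov} we construct proper Hamiltonians without short orbits and obtain the main theorem. Section~\ref{sec:app} applies it to four-dimensional leaves. The neck stretching is carried out in the appendix.

\section{Preliminaries and Notation}\label{sec:pre}

We first describe the leaves of a fixed dimension by means of the splitting theorem, and then turn to the modular vector field. All manifolds are second countable and all structures are $C^\infty$.

\subsection{Leaves and splitting boxes}

Let $(M,\pi)$ be a Poisson manifold of dimension $n$. We write $H_f=\pi^\sharp(df)=\{f,-\}$. A leaf always carries its own manifold topology, and it is \emph{embedded} if this is the subspace topology. A statement holds for \emph{almost every} leaf of a certain kind if the leaves of this kind for which it fails fill a Lebesgue null set of $M$.

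\begin{definition}
A leaf $S$ is \emph{locally embedded} if every point of $M$ has an open neighbourhood $U$ such that all leaves of $(U,\pi|_U)$ contained in $S$ are embedded.
\end{definition}

If $U$ has this property, then so has every open subset of $U$.

\begin{example}\label{ex:le}
\begin{enumerate}
\item Embedded leaves are locally embedded.
\item Suppose that every transverse Poisson germ of $M$ has a representative with embedded leaves. Then all leaves of $M$ are locally embedded, by the splitting theorem. At regular points there is nothing to check.
\item Suppose that $\pi$ locally admits a volume form $\mu$ preserved by all Hamiltonian flows, and that $n=2k+1$. Then the one-form $\iota_{\pi^k}\mu$ is closed, so it is locally equal to some $dc$. The local leaves of dimension $2k$ are the components of the regular parts of the level sets of $c$. Hence all leaves of codimension one are locally embedded.
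\end{enumerate}
\end{example}

Choose countably many compactly supported functions whose differentials span every cotangent space. Let $\Gamma$ be the countable group generated by their Hamiltonian flows at rational times.

\begin{lemma}\label{lem:gamma}
Every $\Gamma$-orbit is dense in its leaf. If a null set $W\subseteq M$ meets every leaf in an open subset, then the leaves meeting $W$ fill a null set.
\end{lemma}

\begin{proof}
The flows at all real times generate a group which is transitive on every leaf, and a composition of flows depends continuously on the times. This gives the density. Consequently the union of the leaves meeting $W$ is $\bigcup_{g\in\Gamma}g(W)$.
\end{proof}

Fix $k\geq0$ and put
\[
p=2k,\qquad q=n-p,\qquad A=\{\operatorname{rank}\pi=p\},\qquad Z=\{\operatorname{rank}\pi<p\}.
\]
By the splitting theorem, every point of $A$ lies in a \emph{box} $O=B\times N$. Here $B\subseteq\R^p$ and $N\subseteq\R^q$ are balls with coordinates $b$ and $y$, and $\pi=\pi_\can+\pi_N$. We take every box relatively compact in a larger one, and write $\pr\colon O\to N$ for the projection. If $N^0$ is the zero set of $\pi_N$, then $A\cap O=B\times N^0$. For $y\in N^0$ the \emph{plaque} $B\times\{y\}$ is an open subset of a leaf $S_y$. We fix a countable family of boxes which contains a neighbourhood basis of every point of $A$, and use only these.

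Let $O,O'$ be boxes and let $b_0$ be the centre of $B$. Every $g\in\Gamma$ defines a smooth map
\[
\gamma_g(y)=\pr'\big(g(b_0,y)\big)
\]
from an open subset of $N$ to $N'$. By Lemma~\ref{lem:gamma}, the plaques over $y\in N^0$ and $y'\in N'^0$ lie in the same leaf if and only if $y'=\gamma_g(y)$ for some $g$. We then write $y\sim y'$.

Let $\mu$ be a positive smooth density on $M$. For $q$-vectors $w$ we set
\[
\theta(w)=\mu\big(\tfrac{1}{k!}\pi^k\wedge w\big)\geq 0 .
\]
This can be integrated over $q$-dimensional submanifolds. If $\mu=e^a\,db\,dy$ in a box, then
\begin{equation}\label{eq:theta}
\theta=e^a\,\pr^*dy\qquad\text{at the points of }A .
\end{equation}
Define $c_g$ by $g^*\mu=e^{c_g}\mu$. Since $g$ preserves $\pi$, we have $g^*\theta=e^{c_g}\theta$. For $y\in N^0$ and $x=(b_0,y)$ this reads
\begin{equation}\label{eq:jac}
e^{a'(gx)}\,|\det D\gamma_g(y)|=e^{c_g(x)+a(x)} .
\end{equation}

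\subsection{The modular vector field}

The modular vector field $X$ of $\mu$ is defined by $X(f)=\operatorname{div}_\mu H_f$. It preserves both $\pi$ and $\mu$, see \cite{W97}. The Poisson structure is \emph{unimodular} if $X=0$ for some $\mu$.

There is a standard way to make any Poisson structure unimodular. On $\widehat M=M\times\R$, with coordinate $s$ on $\R$, the Poisson structure $\widehat\pi=\pi+\partial_s\wedge X$ has the Hamiltonian vector fields
\begin{equation}\label{eq:hat}
\widehat H_\Phi=\pi^\sharp(d_M\Phi)+(\partial_s\Phi)\,X-X(\Phi)\,\partial_s .
\end{equation}
The three terms have divergences $X\Phi$, $X\partial_s\Phi$ and $-\partial_sX\Phi-X\Phi$ with respect to $e^s\mu\,ds$. Hence $\widehat\pi$ is unimodular.

A \emph{modular Hamiltonian} on a leaf $S$, or on an open subset of it, is a smooth function $h$ with $H_h=X$ there. By \eqref{eq:hat}, the graphs of the functions $h+\mathrm{const}$ are open subsets of leaves of $\widehat\pi$. If $h$ is defined on all of $S$, they are entire leaves.

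\begin{lemma}\label{lem:modham}
Almost every leaf has a modular Hamiltonian.
\end{lemma}

\begin{proof}
It suffices to treat the leaves in $A$. In a box we have $X=-H_a+X_N$, where the coefficients of $X_N$ are sums of first derivatives of $\pi_N$. The derivative of a smooth map vanishes at every Lebesgue density point of its zero set. Thus $X_N(y)=0$ for almost every $y\in N^0$. In the same way, taking $O'=O$, we have $D\gamma_g=\mathrm{id}$ at almost every fixed point of $\gamma_g$. By Lemma~\ref{lem:gamma} we may assume that no plaque of the leaf $S$ lies over one of these countably many exceptional sets.

Then $-a$ is a modular Hamiltonian on each plaque of $S$. Let $x=(b_0,y)\in S$. It follows that the leaf $\widehat S$ of $\widehat\pi$ through $(x,0)$ is a covering space of $S$. By \eqref{eq:hat} the group $\Gamma$ acts on $\widehat S$ by $(x',s)\mapsto(gx',s-c_g(x'))$. Its orbits are dense, by the proof of Lemma~\ref{lem:gamma}.

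Suppose that $(x,t)\in\widehat S$. Some $g$ maps $(x,0)$ into the sheet through $(x,t)$ over the plaque of $x$. This means
\[
\gamma_g(y)=y\qquad\text{and}\qquad -c_g(x)=t-a(gx)+a(x).
\]
By \eqref{eq:jac} we get $e^{-t}=|\det D\gamma_g(y)|=1$. So the covering has one sheet, and $\widehat S$ is the graph of a modular Hamiltonian.
\end{proof}

\section{A Sard Theorem for Symplectic Leaves}\label{sec:sard}

In the first two subsections we assume that $X=0$ and $k\geq1$. The embedded leaves in $A$ then carry a natural measure. We bound the measure of those which come close to $Z$ by finding a submanifold that meets all of them and on which $\theta$ has small integral.

\subsection{The transverse measure}

Since $X=0$, we have $c_g=0$, and in each box $a$ depends only on $y$. So $\nu=e^a\,dy$ is a finite measure on $N$. We use the same letter for its outer measure. Fix a box $O$ and put
\[
T=\{y\in N^0 \mid S_y\cap O=B\times\{y\}\}.
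\]
This set is closed in $N^0$, because its complement is the union of the sets $\{\gamma_g(y)\neq y\}$ for $O'=O$.

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item For $\nu$-almost every $y\in T$ the leaf $S_y$ is closed in $M\setminus Z$.
\item For every $q$-dimensional submanifold $\Sigma\subseteq M$,
\[
\nu\{y\in T\mid S_y\cap\Sigma\neq\emptyset\}\leq\int_\Sigma\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O'$ be a box and $T'\subseteq N'^0$ a Borel set. By \eqref{eq:jac}, each $\gamma_g$ is a local diffeomorphism near $N^0$ and satisfies $\gamma_g^*\nu'=\nu$ at the points of $N^0$. Hence $\{(y,y')\in T\times T'\mid y\sim y'\}$ is a countable union of graphs of measure preserving Borel injections, and we can make these graphs disjoint. Every $y'$ is related to at most one $y\in T$, so the images of the injections are disjoint too. Therefore
\begin{equation}\label{eq:count}
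\int_T\#\{y'\in T'\mid y\sim y'\}\,d\nu(y)\leq\nu'(T').
\end{equation}

Take $T'=N'^0$. We see that almost every $S_y$ meets every box in finitely many plaques, and hence in a closed subset of that box. The closure of $S_y$ lies in $A\cup Z$ and the boxes cover $A$. This proves the first claim.

For the second, divide $\Sigma\cap A$ into countably many Borel sets $\Sigma_i$, each contained in a box $O_i$. By \eqref{eq:theta} and the area formula, $\pr_i(\Sigma_i)$ lies in a Borel subset of $N_i^0$ of measure at most $\int_{\Sigma_i}\theta$. Apply \eqref{eq:count} to these sets and sum over $i$.
\end{proof}

\subsection{Leaves close to the singular set}

Take any chart of $M$ which contains the closed unit ball of $\R^n$. For $I\subseteq\{1,\dots,n\}$ with $|I|=p$, let $\pi_{II}$ be the corresponding principal submatrix of $\pi$ and $\Pf_I$ its Pfaffian. Put
\[
\rho=\sum_I\Pf_I^2=\big|\tfrac1{k!}\pi^k\big|^2 .
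\]
On the unit ball we have $Z=\{\rho=0\}$, and $\theta$ is at most $C\sqrt\rho$ times the Euclidean $q$-dimensional area. In this subsection $C$ denotes constants which do not depend on the parameters $\varepsilon$ and $\xi$ below.

\begin{proposition}\label{prop:key}
Let $T_\varepsilon$ be the set of all $y\in T$ such that $S_y$ is closed in $M\setminus Z$ and contains a point $x$ with $|x|\leq\frac14$ and $\varepsilon^2\leq\rho(x)\leq\frac54\varepsilon^2$. Then $\nu(T_\varepsilon)\leq C\varepsilon^{1/2}$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: submanifolds meeting all these leaves.} Put
\[
f=|x|^2+(\varepsilon^{-2}\rho-1)^2,\qquad K=\{x\mid |x|\leq1,\ f(x)\leq\tfrac12\}.
\]
The compact set $K$ lies in the open unit ball, and $\frac14\varepsilon^2<\rho<2\varepsilon^2$ on it. Let $\xi$ range over a fixed cube $\Xi\subseteq\R^n$ on which $|\xi|\leq\frac1{10}$.

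For $y\in T_\varepsilon$ the set $S_y\cap K$ is a compact subset of $M$. The function $f+\langle\xi,x\rangle$ is at most $\frac18+\frac1{40}$ at some point of it, and at least $\frac25$ where $f=\frac12$. Its minimum on $S_y\cap K$ is therefore attained in the interior of $K$. At this point
\begin{equation}\label{eq:crit}
\pi^\sharp(df+\xi)=0 .
\end{equation}
The point lies in one of the open sets
\[
\Omega_I=\{x\mid |x|<1,\ |\Pf_I|>2^{-n-1}\varepsilon,\ \rho<2\varepsilon^2\}.
\]
On $\Omega_I$ the rows of \eqref{eq:crit} with indices in $I$ can be solved for $\xi_I$. They say $\xi_I=\Psi(x)$, where
\begin{equation}\label{eq:psi}
\Psi=-\partial_If-\pi_{II}^{-1}\,\pi_{II^c}\,(\partial_{I^c}f+\xi_{I^c})\colon\ \Omega_I\to\R^p .
\end{equation}
Put $\Sigma_{I,\xi}=\Psi^{-1}(\xi_I)$. By the classical Sard theorem, these sets are $q$-dimensional submanifolds for almost every $\xi$. For such $\xi$, Lemma~\ref{lem:flux} gives
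\[
\nu(T_\varepsilon)\leq C\varepsilon\sum_I\operatorname{area}(\Sigma_{I,\xi}).
\]
We average over $\Xi$ and apply the coarea formula in the variable $\xi_I$. The coarea factor is at most the sum of the absolute values of the $p\times p$ minors $\det\partial_{I'}\Psi$. So it remains to prove, for all $I$, $I'$ and $\xi_{I^c}$, that
\begin{equation}\label{eq:goal}
\int_{\Omega_I\cap\{|\Psi|\leq1\}}|\det\partial_{I'}\Psi|\,dx\leq C\varepsilon^{-1/2}.
\end{equation}

\emph{Step 2: polynomial approximation.} The definitions of $\rho$, $f$ and $\Psi$ make sense for any bivector field $\pi_0$, Poisson or not. We write $\Psi_0$ for the resulting map. The components of $\Psi$ and the minors $\det\partial_{I'}\Psi$ are universal polynomials in $x$, $\xi$, $\varepsilon^{-2}$ and the two-jet $j^2\pi(x)$, divided by a power of $\Pf_I$. Hence there is an integer $m$, depending only on $n$, with the following property for small $\varepsilon$. If $x\in\Omega_I$ and $|j^2\pi_0(x)-j^2\pi(x)|\leq\varepsilon^m$, then $\Psi_0$ is defined at $x$, and at this point
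\begin{equation}\label{eq:approx}
|\Psi_0-\Psi|\leq1,\qquad|\det\partial_{I'}\Psi_0-\det\partial_{I'}\Psi|\leq1 .
\end{equation}

Cover the unit ball by at most $Cr^{-n}$ cubes $Q$ of side $r=\varepsilon^{1/(2p)}$. For each $Q$, let $\pi_0$ be the Taylor polynomial of $\pi$ of degree $2p(m+1)+1$ at a point of $Q$ in the ball. The two-jets of $\pi$ and $\pi_0$ differ by at most $C\varepsilon^{m+1}$ on $Q\cap\Omega_I$, so \eqref{eq:approx} holds there. Moreover $\Psi_0=P/D$, where $D$ and the components of $P$ are polynomials in $x$. Their degrees are at most some $d$ which is independent of $\varepsilon$, $\xi$ and $Q$.

Fix the $q$ variables with indices outside $I'$. By B\'ezout's theorem, for every $v\in\R^p$ the system $P=vD$ has at most $d^p$ non-degenerate solutions $x_{I'}$. The change of variables formula yields
\[
\int_{\{D\neq0,\ |\Psi_0|\leq2\}}|\det\partial_{I'}\Psi_0|\,dx_{I'}\leq d^p\operatorname{vol}\{v\in\R^p\mid|v|\leq2\}.
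\]
Integrating over the other $q$ variables and using \eqref{eq:approx}, we find that $Q$ contributes at most $Cr^q+r^n$ to the integral in \eqref{eq:goal}. The sum over all cubes is at most $Cr^{-p}=C\varepsilon^{-1/2}$.
\end{proof}

\begin{theorem}[Sard theorem for symplectic leaves]\label{thm:sard}
Almost every embedded leaf of a unimodular Poisson manifold is closed.
\end{theorem}

\begin{proof}
Points are closed, so it suffices to treat the leaves in $A$ for each $k\geq1$. An embedded leaf meets some box in a single plaque. By Lemma~\ref{lem:gamma} we only have to show, for each box, that $S_y$ is closed for almost every $y\in T$. By Lemma~\ref{lem:flux} we may assume that $S_y$ is closed in $M\setminus Z$.

Choose countably many charts as above whose balls $\{|x|<\frac14\}$ cover $M$. Suppose that $S_y$ accumulates at a point of $Z$ in one of these balls. Then $\rho$ takes arbitrarily small positive values on the part of $S_y$ in this ball. With $\varepsilon_j^2=(4/5)^j$, it follows that $y\in T_{\varepsilon_j}$ for infinitely many $j$. But $\sum_j\nu(T_{\varepsilon_j})<\infty$ by Proposition~\ref{prop:key}, so these $y$ form a null set.
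\end{proof}

\subsection{General Poisson structures and Jacobi bundles}

Without unimodularity, a leaf may approach the locus of smaller rank. For almost every embedded leaf, however, it can do so only if its modular Hamiltonian diverges.

\begin{corollary}\label{cor:proper}
Let $(M,\pi)$ be any Poisson manifold with a positive density. Almost every embedded leaf $S$ has a modular Hamiltonian $h$ such that
\[
S\to M\times\R,\qquad x\mapsto(x,h(x)),
\]
is proper. If $M$ is closed, this means that $h$ is proper.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:modham} we may assume that $h$ exists. The translates of its graph are embedded leaves of the unimodular structure $\widehat\pi$, and they fill $S\times\R$. Let $W$ be the union of those $S$ for which the graph is not closed. By Theorem~\ref{thm:sard} the set $W\times\R$ is null, and hence so is $W$.
\end{proof}

\begin{corollary}
Let $L\to M$ be a Jacobi bundle. Suppose that, for some $w\in\R$, there is a positive section of $|\Lambda^nT^*M|\otimes|L|^w$ which is invariant under all Hamiltonian derivations. Then almost every embedded contact leaf is closed.
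\end{corollary}

\begin{proof}
Consider the homogeneous Poisson structure on $L^*\setminus0$, see \cite{DLM,BGG}. The section, together with the Haar density of the fibres, defines a positive density on this manifold. It is preserved by the Hamiltonian vector fields of the fibrewise linear functions. The differentials of these functions span all cotangent spaces, so the modular vector field vanishes.

The preimage of a contact leaf is one symplectic leaf, or two which are exchanged by multiplication with $-1$. If the contact leaf is embedded and not closed, the same is true of these symplectic leaves. Now apply Theorem~\ref{thm:sard}.
\end{proof}

\section{Gromov Compactness in Symplectic Leaves}\label{sec:gromov}

From now on $M$ is closed. On almost every embedded leaf, Corollary~\ref{cor:proper} provides a proper function whose Hamiltonian vector field extends smoothly to $M$. For locally embedded leaves we glue the local versions of this statement.

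\begin{proposition}\label{prop:F}
On almost every locally embedded leaf $S$ of a closed Poisson manifold there are a proper smooth function $F\colon S\to[0,\infty)$ and a number $\tau>0$ such that $H_F$ has no non-constant closed orbit of period at most $\tau$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:proper} to every member of a countable basis of open sets of $M$. By Lemmas~\ref{lem:gamma} and~\ref{lem:modham}, almost every locally embedded leaf $S$ has the following two properties:
\begin{itemize}
\item it has a modular Hamiltonian $h$;
\item there is an open cover $U_1,\dots,U_m$ of $M$ such that, for every leaf $P\subseteq S$ of $U_i$, the map $P\to U_i\times\R$, $x\mapsto(x,h(x))$, is proper.
\end{itemize}
Choose a partition of unity $\chi_i$ with compact supports in the $U_i$. Choose also $\beta\geq0$, smooth and supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}\beta(s-j)=1$. For a triple $\alpha=(i,j,P)$, where $P\subseteq S$ is a leaf of $U_i$, put
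\[
K_\alpha=P\cap\supp\chi_i\cap\{|h-j|\leq1\},\qquad
\chi_\alpha=\begin{cases}\chi_i\,\beta(h-j)&\text{on }P,\\0&\text{on }S\setminus P.\end{cases}
\]
The set $K_\alpha$ is compact in $S$ by properness, and $\chi_\alpha$ is smooth and supported in it. We have $\sum_\alpha\chi_\alpha=1$. The cover $(K_\alpha)$ of $S$ is locally finite, since a small connected open subset of $S$ either misses $\supp\chi_i$ or lies in a single leaf of $U_i$.

Form a graph whose vertices are the non-empty $K_\alpha$, joining two of them if they intersect. It is connected and locally finite. Let $c_\alpha$ be the distance from a fixed vertex and define
\[
F=\sum_\alpha c_\alpha\chi_\alpha .
\]
If $F(x)\leq c$, then $x$ lies in one of the finitely many $K_\alpha$ with $c_\alpha\leq c$. Thus $F$ is proper.

Give $M\times\R$ a product metric. Let $d_0\in(0,1)$ be smaller than the distance from $\supp\chi_i$ to $M\setminus U_i$ for every $i$. Let $V\subseteq S$ be compact and connected, and suppose that the graph of $h$ over $V$ has diameter less than $d_0$. For each $i$, at most one $P$ and at most three $j$ give a set $K_{(i,j,P)}$ which meets $V$. These sets span a connected subgraph with at most $3m$ vertices. It follows that near $V$
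\begin{equation}\label{eq:Phi}
F(x)=\mathrm{const}+\Phi(x,h(x)),\qquad
\Phi(x,s)=\sum_{i,j}c_{ij}\,\chi_i(x)\beta(s-j),\qquad|c_{ij}|\leq3m .
\end{equation}
The graph of $h$ is a leaf of $\widehat\pi$, and it projects symplectically onto $S$. So near $V$ the vector field $H_F$ corresponds to $\widehat H_\Phi$. By \eqref{eq:hat}, the vector fields $\widehat H_\Phi$ with $\Phi$ as in \eqref{eq:Phi} are uniformly bounded in $C^1$ on $M\times\R$.

Let $\ell$ be a closed orbit of $H_F$ of period $t$, lifted to the graph. Taking single points for $V$, we see that its speed is uniformly bounded. If $t$ is small, then $\ell$ has diameter less than $d_0$, and so it is an orbit of one vector field $\widehat H_\Phi$. It also lies in the product of $\R$ with one of finitely many fixed charts of $M$. In these coordinates $|\ddot\ell|\leq C|\dot\ell|$, with a uniform constant $C$. We conclude as in Yorke's theorem \cite{Y}: since $\dot\ell$ has mean zero, $\max|\dot\ell|\leq Ct\max|\dot\ell|$. Hence $\ell$ is constant if $t<1/C$.
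\end{proof}

By a \emph{$J$-curve} we mean a $J$-holomorphic map $u$ from a compact connected nodal Riemann surface, of any genus and possibly with boundary. Its \emph{area} is $\int u^*\omega$.

\begin{definition}\label{def:conf}
A symplectic manifold $(S,\omega)$ is \emph{confining} if there is a non-empty set $\mathcal J$ of $\omega$-tame almost complex structures with the following properties.
\begin{enumerate}
\item $\mathcal J$ is open in the strong $C^0$-topology, and it is preserved by tame modifications on compact sets.
\item For every $J\in\mathcal J$, compact $K\subseteq S$ and $E>0$, there is a compact set which contains all $J$-curves of area at most $E$ that meet $K$ and have their boundary in $K$. The same compact set works for all tame structures which agree with $J$ outside $K$.
\end{enumerate}
\end{definition}

Gromov's compactness theorem applies to such curves exactly as it does in a closed manifold.

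\begin{theorem}[Gromov compactness in almost every leaf]\label{thm:main}
Almost every locally embedded leaf of a closed Poisson manifold is confining.
\end{theorem}

\begin{proof}
Let $S$ and $F$ be as in Proposition~\ref{prop:F}. We may assume that $S$ is not compact. After multiplying $F$ by a small positive constant, all non-constant closed orbits have period greater than $6$.

The regular values of $F$ form an open set of full measure. So we find disjoint intervals $[a_i,b_i]$ of regular values with $a_i\to\infty$ and $\sum_i(b_i-a_i)=\infty$. On each compact shell $\Sigma_i=F^{-1}[a_i,b_i]$, Lemma~\ref{lem:neck} gives a non-empty $C^0$-open set $\mathcal J_i$ of tame structures for which crossing $\Sigma_i$ costs area at least $(b_i-a_i)/8$.

Let $\mathcal J$ consist of the tame $J$ with $J|_{\Sigma_i}\in\mathcal J_i$ for all but finitely many $i$. It is non-empty, because tame structures are the sections of a bundle with contractible fibres. It clearly has the first property of Definition~\ref{def:conf}.

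Given $J$, $K$ and $E$, choose finitely many $i$ with $J|_{\Sigma_i}\in\mathcal J_i$ and $a_i>\max_KF$ whose lengths $b_i-a_i$ add up to more than $8E$. A curve as in Definition~\ref{def:conf} cannot cross all these shells. It therefore stays in a fixed sublevel set of $F$.
\end{proof}

\section{Application: Global Splitting and Tightness}\label{sec:app}

We apply Theorem~\ref{thm:main} to leaves of dimension four. We use the following classical facts on symplectic four-manifolds.
\begin{enumerate}
\item[(F1)] For generic tame $J$, the unparametrized simple $J$-spheres of Chern number $c$ form a manifold of dimension $2c-2$ \cite[Chapter 3]{MS}. On an open manifold one applies this to an exhaustion and uses the Baire property of the strong topology.
\item[(F2)] A simple $J$-sphere homologous to an embedded symplectic sphere is embedded, by the adjunction formula. An embedded $J$-sphere of self-intersection $m\geq0$ is Fredholm regular, also when it is constrained to pass through at most $m+1$ distinct points \cite{HLS}.
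\item[(F3)] A closed connected symplectic four-manifold containing an embedded symplectic sphere of positive self-intersection is rational \cite{McD}. In particular it is simply connected and has $b_2^+=1$.
\item[(F4)] Suppose that a connected symplectic four-manifold agrees with the standard $\R^4$ outside compact sets and contains no symplectic sphere of self-intersection $-1$. Then it is symplectomorphic to $\R^4$, by a map which is the given one near infinity \cite[Theorem 9.4.2]{MS}.
\end{enumerate}

\subsection{Splitting along entire leaves}

The proof of the next statement is the usual argument of Gromov and McDuff, with confinement in place of compactness.

\begin{proposition}\label{prop:sphere}
A connected confining symplectic four-manifold $S$ which contains an embedded symplectic sphere of self-intersection $m\geq1$ is compact.
\end{proposition}

\begin{proof}
Let $\sigma$ be the class of the sphere, so that $c_1(\sigma)=m+2$. Choose a structure in $\mathcal J$ which makes the sphere holomorphic, and a generic $J\in\mathcal J$ close to it. By (F2), embedded $J$-spheres of class $\sigma$ pass through all $m$-tuples in a non-empty open subset of $S^m$.

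Choose a generic tuple $x_1,\dots,x_m$ in this set. By (F1) and Sard's theorem, a simple sphere of Chern number $c$ passes through at most $c-1$ of these points, and only countably many pass through exactly $c-1$. Let $W$ be the union of these countably many spheres, for all $c$, and of the points $x_i$. Then $W$ is null, and $S\setminus W$ is path connected by transversality.

Let $R$ be the union of the images of all stable $J$-curves of genus zero and class $\sigma$ through $x_1,\dots,x_m$. By confinement and Gromov's theorem, $R$ is compact.

Suppose that one of these curves is not a single simple sphere. The Chern numbers $c_i\geq1$ of its distinct underlying simple spheres then satisfy $\sum(c_i-1)\leq m$. These spheres carry all $m$ points, so each carries exactly $c_i-1$, and the curve lies in $W$. Hence every point of $R\setminus W$ lies on an embedded sphere of class $\sigma$ through $x_1,\dots,x_m$.

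By (F2), every point of such a sphere other than the $x_i$ is an interior point of $R$. Thus $R\setminus W$ is non-empty, open and closed in $S\setminus W$. So $R$ contains the dense set $S\setminus W$, and $R=S$.
\end{proof}

\begin{theorem}[Global splitting]\label{thm:split}
Let $\pi$ be a Poisson structure on $\R^4\times\R^q$ which equals $\pi_\can+0$ outside a compact set. Assume that almost every four-dimensional leaf is locally embedded. For $u\in\R^q$, let $S_u$ be the leaf containing the end of $\R^4\times\{u\}$.

Then for all $u$ in an open set of full measure, $S_u$ is closed and symplectomorphic to the standard $\R^4$. Moreover, a saturated neighbourhood of $S_u$ is Poisson diffeomorphic to $(\R^4\times D,\pi_\can+0)$, where $D\subseteq\R^q$ is a ball.
\end{theorem}

By Example~\ref{ex:le}, the assumption is automatic if $q=1$ and $\pi$ is locally unimodular.

\begin{proof}
Insert the compact set into $\C P^2\times\mathbb T^q$, with a large multiple of the Fubini--Study form on $\C P^2$ and the zero structure on a large torus. This gives a closed Poisson manifold. The end of $\R^4\times\{u\}$ is replaced by a cap containing a projective line, and we write $\bar S_u$ for the leaf through this cap. For large $u$ there is nothing to prove.

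By Theorem~\ref{thm:main} and Proposition~\ref{prop:sphere}, $\bar S_u$ is compact for almost every $u$. Fix any $u$ for which it is compact. By (F3), $\bar S_u$ is simply connected and has $b_2^+=1$. In particular it contains only one cap. So $S_u$ is closed and has a single, standard end.

The rank of $\pi$ is constant near the cap. Since Hamiltonian diffeomorphisms act transitively on the leaf, it is constant near all of $\bar S_u$. By Reeb's local stability theorem, a saturated neighbourhood of $\bar S_u$ is a product $\bar S_u\times D$ with leaves $\bar S_{u'}$, $u'\in D$. The product structure can be chosen to be the given one on the caps.

It follows that the set of good parameters is open, and that $S_u$ has trivial normal bundle in $\R^{4+q}$. Hence $S_u$ is spin and contains no sphere of odd self-intersection. By (F4) it is the standard $\R^4$.

The forms of the nearby leaves now give a smooth family $\omega_{u'}$ on $\R^4$, standard outside a fixed compact set. Since $H^2_c(\R^4)=0$, Moser's argument with parameters makes this family constant after shrinking $D$.
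\end{proof}

Proposition~\ref{prop:sphere} also shows that the null set in Theorem~\ref{thm:main} cannot be avoided.

\begin{example}\label{ex:cone}
Consider the real Lie--Poisson structure on $\mathfrak{sl}_2(\C)^*$, with its quadratic Casimir function $c\colon\C^3\to\C$. The leaf $c^{-1}(0)\setminus\{0\}$ is $(\R^4\setminus\{0\})/\pm1$ with the standard form. Since $H^2(\R P^3;\R)=0$, Moser's argument identifies a neighbourhood of the round $\R P^3$ with a product $V\times D$. Here $V$ is a collar in this leaf and $D$ is a small disc of values of $c$.

Perform the symplectic cut along $\R P^3$ in each of these leaves and keep the inner part. We obtain a Poisson manifold with a proper Casimir map $c$ to $D$. Multiply the bivector by a bump function of $c$ and double the manifold along a hypersurface $\{|c|=\mathrm{const}\}$ outside its support.

The result is a closed Poisson six-manifold all of whose leaves are embedded. Its four-dimensional leaf with $c=0$ is not compact, but it contains a symplectic sphere of self-intersection $2$. So this leaf is not confining.
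\end{example}

\subsection{Contact hypersurfaces}

By a \emph{contact hypersurface} in a symplectic four-manifold we mean a closed connected hypersurface $Y$ with a contact structure on whose planes $\omega$ is non-degenerate. Hypersurfaces of contact type are examples. This condition is open in $\omega$, so here we obtain a statement about every regular leaf.

\begin{theorem}\label{thm:tight}
Let $M$ be a closed Poisson manifold in which almost every four-dimensional leaf is locally embedded, for example a closed unimodular Poisson five-manifold. Let $Y$ be a contact hypersurface in a regular four-dimensional leaf. If the holonomy along $Y$ is trivial, then $Y$ is tight.
\end{theorem}

\begin{proof}
The foliation is a product near $Y$, so $Y$ is also a contact hypersurface in all nearby leaves. By Theorem~\ref{thm:main}, one of these leaves $S$ is confining.

If $Y$ separates $S$, then one side is a weak filling of $Y$, possibly non-compact. Gromov and Eliashberg \cite{Gr,El} exclude an overtwisted disc in the boundary of a weak filling by means of the Bishop family. The almost complex structure is prescribed near $Y$ and is otherwise generic, so we may take it in $\mathcal J$. The Bishop discs have their boundaries on the overtwisted disc and have uniformly bounded area. Compactness of the filling serves only to keep them in a compact set, compare \cite{ABW}. Here Definition~\ref{def:conf} does this, so $Y$ is tight.

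If $Y$ does not separate, we follow \cite{ABW}. Cut $S$ along $Y$ and glue a half-infinite chain of copies, which is a weak filling of $Y$. Use on it a uniformly small generic perturbation of the structure induced by one $J\in\mathcal J$. By monotonicity, a disc of bounded area meets only a bounded number of copies of $Y$. Within each copy of $S$ it is confined by Definition~\ref{def:conf}, with $K$ a collar of $Y$. So the same argument applies.
\end{proof}

\begin{remark}
Unlike the splitting theorem, Theorem~\ref{thm:tight} does not extend to Jacobi manifolds. For an overtwisted contact form $\alpha$ on $Y$, the form $d\alpha+d\varphi\wedge\alpha$ makes $Y\times S^1$ a closed Jacobi manifold with a single leaf. Near $Y\times\{\mathrm{pt}\}$ it is conformally equivalent to the symplectization of $Y$.
\end{remark}

\appendix
\section{Stretching a neck without short orbits}

\begin{lemma}\label{lem:neck}
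Let $F$ be a smooth function on a symplectic manifold $(S,\omega)$. Suppose that $\Sigma=F^{-1}[a,b]$ is compact and contains neither critical points of $F$ nor closed orbits of $H_F$ of period at most $6$. Then there is a non-empty $C^0$-open set of tame almost complex structures on $\Sigma$ with the following property. If $J$ is tame and $J|_\Sigma$ lies in this set, then every $J$-curve which meets both $\{F\leq a\}$ and $\{F\geq b\}$, and whose boundary avoids $\Sigma$, has area at least $(b-a)/8$ inside $\Sigma$.
\end{lemma}

\begin{proof}
Let $H=\pm H_F$ be defined by $\iota_H\omega=-dF$. Near $\Sigma$ choose a vector field $Y$ with $dF(Y)=1$, and a compatible complex structure $j$ on the symplectic complement $V$ of $\operatorname{span}(Y,H)$. For $\delta>0$ define a compatible structure by
\[
J_\delta(\delta Y)=H,\qquad J_\delta|_V=j .
\]

\emph{Step 1: the local model.} Orbit segments of length $6$ in $\Sigma$ are embedded. So there are Darboux flow boxes with coordinates $(F,t,\zeta)$, $|t|<3$, in which $\omega=dF\wedge dt+\omega_0(\zeta)$ and $H=\partial_t$. We cover $\Sigma$ by relatively compact subsets of the parts $\{|t|<\frac12\}$ of finitely many of them. Around a point $x=(F_0,t_0,\zeta_0)$ in such a subset we use the coordinates
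\[
w=w_1+iw_2=\delta^{-1}(F-F_0)+i(t-t_0),\qquad z=\delta^{-1/2}(\zeta-\zeta_0).
\]
Then $\widetilde\omega=\omega/\delta=dw_1\wedge dw_2+\omega_0(z)$.

The bundle $V$ has a frame $e_l=\partial_{\zeta_l}+\beta_l\partial_t$. In the new coordinates, the frame $\delta Y,H,\sqrt\delta\,e_l$ differs from the coordinate frame by $O(\sqrt\delta)$. Let $j_t$ be the matrix of $j$ along the orbit through $x$. These matrices lie in a compact set of $\omega_0$-compatible complex structures which is independent of $x$ and $\delta$.

Let $R\in\mathbb N$ and $\eta>0$ be given. It follows that for small $\delta$, all $J$ in a $C^0$-neighbourhood of $J_\delta$ satisfy
\begin{equation}\label{eq:model}
|J-i\oplus j_t|<\eta\qquad\text{on }D_x=\{|w|<2,\ |z|<R\},
\end{equation}
for all $x$ with $a+2\delta\leq F(x)\leq b-2\delta$.

For small $\eta$, the monotonicity lemma \cite[Proposition 4.3.1]{Si} gives a constant $c_0>0$, depending only on the compact set of the $j_t$, with the following property. A non-constant holomorphic curve which is proper in a Euclidean ball of radius $\frac12$ in $D_x$ and passes through its centre has $\widetilde\omega$-area at least $c_0$. We fix $R>1/c_0$, then a small $\eta$, and finally $\delta$. The constants $C$ below do not depend on $R$, $\eta$ or $\delta$.

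\emph{Step 2: a curve $u$ as in the lemma which passes through $x$ has $\widetilde\omega$-area at least $1$ in $D_x$.} Suppose that this area is less than $1$. Restrict $u$ to a non-constant irreducible component through $x$. Let $G$ be a connected component of $u^{-1}\{|w|<1,\ |z|<R\}$ whose image contains $x$.

If $|z|$ exceeded $R-1$ on $G$, then $u(G)$ would contain points with $|z|=0,1,\dots,R-1$. Monotonicity in the disjoint balls around them would give area at least $Rc_0>1$. So $|z|\leq R-1$ on $G$, and $w\circ u$ is a proper map from $G$ to the unit disc.

By \eqref{eq:model} we have $|u^*(dw_1\wedge dw_2)|\leq2\,u^*\widetilde\omega$. The unit disc has area greater than $2$, so $w\circ u$ has degree zero. Again by \eqref{eq:model},
\[
(dw_1\wedge dw_2)(v,Jv)=|dw(v)|^2+O(\eta|v|^2).
\]
Since $\int_Gu^*(dw_1\wedge dw_2)=0$ and $\|du\|_{L^2(G)}\leq C$, we obtain
\[
\|d(w\circ u)\|_{L^2(G)}\leq C\sqrt\eta .
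\]

Let $\phi(w)\geq0$ be compactly supported in the unit disc and equal to $1$ for $|w|\leq\frac12$. Let $\lambda_0$ be the radial primitive of $\omega_0$. Monotonicity at $x$, the vanishing of the degree and Stokes' theorem give
\[
c_0\leq\int_Gu^*(\phi\,\widetilde\omega)=\int_Gu^*(\phi\,d\lambda_0)=-\int_Gu^*(d\phi\wedge\lambda_0)\leq CR\sqrt\eta .
\]
This is a contradiction for small $\eta$.

\emph{Step 3: summation.} The curve meets each of the levels $F=a+2\delta,\ a+6\delta,\dots$ up to $b-2\delta$. The corresponding sets $D_x$ are disjoint, and each contains $\omega$-area at least $\delta$. For small $\delta$ the total is at least $\delta\lfloor(b-a)/(4\delta)\rfloor\geq(b-a)/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} P.~Albers, B.~Bramham and C.~Wendl. On nonseparating contact hypersurfaces in symplectic 4-manifolds. \emph{Algebr. Geom. Topol.}, 10:697--737, 2010.

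\bibitem{Al} D.~Alboresi. Holomorphic curves in log-symplectic manifolds. arXiv:1711.10978.

\bibitem{BPR} A.~Belotto da Silva, A.~Parusi\'nski and L.~Rifford. The analytic minimal rank Sard conjecture. arXiv:2208.01392.

\bibitem{BGG} A.~J. Bruce, K.~Grabowska and J.~Grabowski. Remarks on contact and Jacobi geometry. \emph{SIGMA}, 13:059, 2017.

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken. Splitting theorems for Poisson and related structures. \emph{J. reine angew. Math.}, 754:281--312, 2019.

\bibitem{Ch} J.-Y. Charbonnel. Sur les orbites de la repr\'esentation coadjointe. \emph{Compositio Math.}, 46:273--305, 1982.

\bibitem{DLM} P.~Dazord, A.~Lichnerowicz and C.-M. Marle. Structure locale des vari\'et\'es de Jacobi. \emph{J. Math. Pures Appl.}, 70:101--152, 1991.

\bibitem{El} Y.~Eliashberg. Filling by holomorphic discs and its applications. In \emph{Geometry of low-dimensional manifolds 2}, LMS Lecture Note Ser. 151, pages 45--67, 1990.

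\bibitem{FH} J.~W. Fish and H.~Hofer. Almost existence from the feral perspective and some questions. arXiv:2006.16351.

\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}. The normal form theorem around Poisson transversals. \emph{Pacific J. Math.}, 287:371--391, 2017.

\bibitem{GNT} F.~Gironella, K.~Niederkr\"uger and L.~Toussaint. Vanishing cycles of symplectic foliations. arXiv preprint.

\bibitem{Gro} Y.~Groman. Floer theory and reduced cohomology on open manifolds. \emph{Geom. Topol.}, 27:1273--1390, 2023.

\bibitem{Gr} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.}, 82:307--347, 1985.

\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C. Sikorav. On genericity for holomorphic curves in four-dimensional almost-complex manifolds. \emph{J. Geom. Anal.}, 7:149--159, 1997.

\bibitem{HV} H.~Hofer and C.~Viterbo. The Weinstein conjecture in the presence of holomorphic spheres. \emph{Comm. Pure Appl. Math.}, 45:583--622, 1992.

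\bibitem{McD} D.~McDuff. The structure of rational and ruled symplectic 4-manifolds. \emph{J. Amer. Math. Soc.}, 3:679--712, 1990.

\bibitem{MS} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and symplectic topology}. Second edition, AMS Colloquium Publications 52, 2012.

\bibitem{Sch} J.~Schnitzer. Normal forms for Dirac--Jacobi bundles and splitting theorems for Jacobi structures. arXiv preprint, 2019.

\bibitem{Si} J.-C. Sikorav. Some properties of holomorphic curves in almost complex manifolds. In \emph{Holomorphic curves in symplectic geometry}, Progr. Math. 117, pages 165--189, 1994.

\bibitem{W83} A.~Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.}, 18:523--557, 1983.

\bibitem{W97} A.~Weinstein. The modular automorphism group of a Poisson manifold. \emph{J. Geom. Phys.}, 23:379--394, 1997.

\bibitem{Yo} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.}, 264:495--515, 1983.

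\bibitem{Y} J.~A. Yorke. Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.}, 22:509--512, 1969.

\end{thebibliography}

\end{document}
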